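# Which finite torsors extend over a discrete valuation ring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite group schemes G such that every G-torsor on the generic fibre of a smooth scheme over a complete discrete valuation ring extends, after a finite extension of scalars, to a torsor under a finite flat model of G. In mixed characteristic (0,p), they are the groups with a normal abelian Sylow p-subgroup, and any one smooth projective curve of genus at least 2 detects this. In equal characteristic, they are the extensions of linearly reductive group schemes by unipotent ones. Normal unipotent subgroups never obstruct extension, on any flat scheme of finite type and without extending scalars.

## 1. Introduction

Let R be a discrete valuation ring with uniformizer ϖ, fraction field K and residue field k of characteristic p > 0. Except in Theorem A and §2, **R is complete and k is algebraically closed**. We write R′ for the valuation ring of a finite extension K′ of K. A *curve* is a smooth projective relative curve with geometrically connected fibres.

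A *model* of a finite K-group scheme G is a finite flat R-group scheme with generic fibre G. Let X be a flat R-scheme. A G-torsor Y over X_K *extends* if it is the generic fibre of a torsor over X under some model of G. It *potentially extends* if this holds over some R′. The second notion also applies to groups and torsors over K̄, since they are defined over finite extensions of K.

### Previous results

- **Order prime to p.** On smooth proper X, such torsors potentially extend, by Grothendieck [SGA1, X]. Antei and Calvo-Monge [AC] give an extension criterion and remove the scalar extension for pointed torsors.
- **Commutative groups.** Extension theorems are due to Raynaud [R1], Tossici [T] and Antei [A2]. Mehidi [Me] studies regular models of curves. The normalization of X in Y need not be a torsor, even for Z/p² (Saïdi [Sa]).
- **Solvable groups.** Antei [A1, Theorem 3.20 and Corollary 3.21] states that connected pointed étale torsors on a curve potentially extend, after blowing up, if |G| = pⁿ or G is metabelian.
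- **Arbitrary groups.** Antei and Emsalem [AE] extend torsors after Néron blow-ups, which destroy properness, allowing quasi-finite group schemes. On suitable projective schemes, quasi-finite torsors reduce to finite ones (Hai and dos Santos [HS]).
- **Unipotent groups.** For unipotent groups defined over a ground field of characteristic p, Bassan [Ba] extends torsors across the boundary of a curve after passing to a ramified cover.

### New results

**Theorem A.** *Let R be any discrete valuation ring and X any flat R-scheme of finite type. Let G be a finite K-group scheme and U a normal unipotent subgroup scheme. A G-torsor Y over X_K extends if and only if the G/U-torsor Y/U extends.*

In particular, if char K = p, every torsor under a p-group, or under any finite unipotent group scheme, extends over X itself. Compared with [A1], this needs no blow-up, scalar extension, base point, smoothness, properness or restriction on the dimension.

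Call a finite K̄-group scheme G **admissible** if it has normal subgroup schemes U ⊂ N such that U is unipotent, N/U is diagonalizable and G/N has order prime to p. If char K = 0, this says that G has a normal abelian Sylow p-subgroup. If char K = p, it says that G is an extension of a linearly reductive group scheme by a unipotent one.

**Theorem B.** *For a finite K̄-group scheme G, the following are equivalent.*

1. *For every R′ and every smooth R′-scheme X of finite type, every G-torsor over X_K̄ potentially extends.*
2. *The same holds for every curve X over every R′.*
3. *G is admissible.*

**Theorem C.** *Suppose char K = 0, and let X be any curve over R of genus g ≥ 2.*

1. *For every nonabelian finite p-group P that can be generated by g elements, some connected P-torsor over X_K̄ does not potentially extend.*
2. *For a finite group G, all G-torsors over X_K̄ potentially extend if and only if G has a normal abelian Sylow p-subgroup.*

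Replacing a curve by another proper model does not help (Lemma 3.1(c)). These results therefore also correct [A1]. Its p-group statement holds in equal characteristic, in the stronger form of Theorem A. In mixed characteristic it fails on every curve of genus at least 2, already for groups of order p³. Its metabelian statement fails in both characteristics (Remark 3.4). One invalid step is [A1, Lemma 3.15], which identifies the blow-up of a nonreduced point with that of its reduction. We use no result of [A1].

We use standard facts on finite group schemes from [DG]. Subgroups are closed subgroup schemes, and torsors and cohomology are fppf.

## 2. Proof of Theorem A

We build the model of G from a cocycle of the torsor. As in Larson's work [L], the model is obtained by generating a Hopf order in the group algebra.

**Lemma 2.1.** *Let U ⊂ G be normal and unipotent, and let 𝒬 be a model of Q = G/U. Let S be a flat R-scheme of finite type and c: S_K → G a morphism whose composite to Q extends to S → 𝒬. Then there is a model 𝒢 of G such that c extends to S → 𝒢 and G → Q extends to 𝒢 → 𝒬.*

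*Proof.* Choose a finite R-subalgebra A₀ ⊂ O(G) that contains O(𝒬) and spans O(G) over K. Put

A = {f ∈ A₀ : c\*f ∈ O(S)}.

Since O(S_K) = O(S)[1/ϖ], this is again a finite R-subalgebra that contains O(𝒬) and spans O(G).

Let KG be the cocommutative Hopf algebra dual to O(G), with comultiplication Δ, counit ε and antipode ι. Let L ⊂ KG be the lattice dual to A. As A is a subalgebra, Δ(L) ⊂ L⊗L and ε(L) ⊂ R. Let H be the R-subalgebra generated by L and ι(L). Then

Δ(H) ⊂ H⊗H, ε(H) ⊂ R, ι(H) = H.

The image of H in KQ lies in the finite R-algebra dual to O(𝒬).

We claim that H is a finite R-module. Take a composition series of the regular module KG. In each simple factor the U-invariants are nonzero, by unipotence, and G-stable, by normality. So each factor is a Q-module, and H stabilizes a lattice in it. Lift bases of these lattices to a basis of KG. The finitely many algebra generators of H then act by block triangular matrices with integral diagonal blocks. Rescaling the blocks of the basis by suitable powers of ϖ makes all their entries integral. Thus H embeds in a matrix algebra over R, which proves the claim.

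The dual lattice H^∨ is therefore a Hopf order with O(𝒬) ⊂ H^∨ ⊂ A. Take 𝒢 = Spec H^∨. ∎

*Proof of Theorem A.* If Y extends to a 𝒢-torsor, its quotient by the schematic closure of U extends Y/U.

Conversely, let Z be a 𝒬-torsor extending Y/U. We may assume char K = p, since otherwise U is trivial. We first construct a faithfully flat morphism S → Z of finite type such that the U-torsor Y → Z_K has a section over S_K.

Pass to a finite affine open cover of Z. Then base change to a finite free R-algebra whose generic fibre is a field over which U has a subnormal series with factors α_p or Z/p. A torsor under either group over an affine scheme Spec B[1/ϖ] has an equation yᵖ − δy = f with δ ∈ {0,1}. For large n, the equation

wᵖ − δϖ^{n(p−1)}w = ϖ^{np}f

defines a finite free B-algebra whose generic fibre trivializes this torsor. Induction along the series gives S.

The section over S_K gives a cocycle c: (S×_X S)_K → G describing Y. Its image in Q is the generic fibre of the cocycle of Z given by S → Z. By Lemma 2.1, c extends to S×_X S → 𝒢 for some model 𝒢. The cocycle identity holds because S×_X S×_X S is R-flat. Descent along S → X gives a 𝒢-torsor extending Y. ∎

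## 3. Torsors over smooth schemes

We use Moret-Bailly's purity theorem ([MB], with a detailed proof in [Ma]): *on a regular scheme, a torsor under a finite flat group scheme extends uniquely across a closed subset of codimension at least 2.*

**Lemma 3.1.** *Let X be smooth of finite type over R, let Y be a G-torsor over X_K, and let 𝒢 be a model of G.*

*(a) An isomorphism between the generic fibres of two 𝒢-torsors over X extends uniquely.*

*(b) If Y extends to a 𝒢-torsor T, every reduction of Y to a subgroup H extends to a reduction of T to the closure ℋ of H.*

*(c) If Y extends to a 𝒢-torsor over a proper R-scheme with generic fibre X_K, it does so over X.*

*(d) Let f: X′ → X be finite, surjective and étale above the generic points of X_k, with X′ smooth. If f\*Y extends to a 𝒢-torsor, so does Y.*

*Proof.* For a finite scheme over a normal scheme, a section over a dense open set extends uniquely. Apply this to the scheme of isomorphisms for (a), and to T/ℋ for (b).

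In (c), the valuative criterion extends the identity of X_K to a morphism from an open subset of X to the proper model. This open subset can be taken to contain the generic points of X_k. Pull back the torsor and apply purity.

In (d), let V be the open set above which f is étale. By (a), the descent datum on the generic fibre extends over f⁻¹(V)×_V f⁻¹(V). Descend to V, glue with Y, and apply purity. ∎

*Proof of Theorem B, (3) ⇒ (1).* We enlarge K freely. By Theorem A we may assume U = 1. Then N is diagonalizable, Γ = G/N is constant of order prime to p, and G(K) → Γ is onto.

After adjoining a |Γ|-th root of ϖ, Abhyankar's lemma and purity extend Y/N to a Γ-torsor X′ → X. The scheme X′ is smooth over R.

A μ_n-torsor over X′_K is a line bundle with a trivialization of its n-th power. The line bundle extends to X′, and the trivialization then has a divisor supported on X′_k. After adjoining an n-th root of ϖ, this divisor is divisible by n. Twisting the line bundle removes it, so the μ_n-torsor extends. Hence we may assume that Y → X′_K extends to a torsor T → X′ under the diagonalizable model 𝒩 of N.

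Choose lifts g_γ ∈ G(K) of the elements γ ∈ Γ. Conjugation by g_γ extends to 𝒩, and N(K) = 𝒩(R). So 𝒢 = ∐ 𝒩g_γ is a model of G. Translation by g_γ on Y covers the automorphism γ of X′ and is compatible with an automorphism of 𝒩. It extends to T by Lemma 3.1(a). Thus 𝒢 acts on T.

The map T×𝒢 → T×_X T is an isomorphism over each copy of X′ in X′×_X X′ = ∐_Γ X′. So T is a 𝒢-torsor extending Y. ∎

The implication (1) ⇒ (2) is trivial. Call G **obstructed** if (2) fails. It remains to show that every nonadmissible group is obstructed. By Lemma 3.1(b), a group with an obstructed subgroup is obstructed.

Write O_p(G) for the largest normal p-subgroup of a finite group G.

**Proposition 3.2.** *Let G be constant and X flat of finite type over R. If a G-torsor Y over X_K extends, then Y/O_p(G) extends to a torsor under the constant group G/O_p(G). If char K = p, the converse holds.*

*Proof.* The identity component 𝒢⁰ of a model is normal of p-power order, so its generic fibre lies in O_p(G). The quotient 𝒢/𝒢⁰ is constant and maps onto G/O_p(G). The converse follows from Theorem A. ∎

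**Corollary 3.3.** *A finite group G without a normal Sylow p-subgroup is obstructed. If char K = 0, every curve of positive genus carries a G-torsor that does not potentially extend.*

*Proof.* Take a curve X with dim H¹(X_K̄, F_p) > dim H¹(X_k, F_p). In characteristic 0, every curve of positive genus qualifies. In characteristic p, take an elliptic curve with ordinary generic fibre and supersingular special fibre.

Some character χ: π₁(X_K̄) → Z/p does not come from an étale cover of any X_{R′}. The maximal abelian pro-p quotient of π₁(X_K̄) is a free Z_p-module, so χ lifts to Z_p. Send 1 ∈ Z_p to a p-element of G whose image in G/O_p(G) has order p. By Proposition 3.2 and Lemma 3.1(b), the resulting G-torsor does not potentially extend. ∎

**Remark 3.4.** Take X and χ as in this proof, with X of genus at least 2. In characteristic p, a generically ordinary deformation of a nonordinary curve will do. Let X₁ be the cover defined by χ, and Y its maximal abelian étale cover of prime exponent ℓ ≠ p.

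Then Y → X_K̄ is connected and Galois with metabelian group G. Moreover O_p(G) = 1: otherwise G would be abelian, which is impossible since X₁ has larger genus than X. By Proposition 3.2, Y does not potentially extend.

## 4. Mixed characteristic

*Proof of Theorem C.* Let J be the Jacobian of X over R, and put π = π₁(X_K̄). Fix a primitive p-th root of unity, and identify

W = J[p](K̄) = Hom(π, F_p).

The Weil pairing ⟨ , ⟩ on W agrees with the cup product up to sign. For α, β ∈ W put

u_{α,β}(x) = ⟨x,α⟩β − ⟨x,β⟩α.

Let E ⊂ End(W) be the subalgebra of endomorphisms that extend to the finite flat group scheme J[p] over some R′. We suppose that all connected P-torsors potentially extend, and show that E is then too large.

Choose a quotient P₁ of P whose commutator subgroup C has order p. The Frattini subgroup Φ of P₁ is central. The commutator gives a nonzero alternating form κ on P₁/Φ with values in C ≅ F_p.

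**Step 1.** *If ρ: π → P is onto and the pullback ρ\*κ equals Σ α_i∧β_i, then Σ u_{α_i,β_i} ∈ E.*

After enlarging R, the associated P₁-torsor extends to a torsor T under a model 𝒫. Let ℱ and 𝒞 be the closures of Φ and C. By flatness, ℱ is central, 𝒜 = 𝒫/ℱ is commutative and killed by p, and the commutator descends to a bilinear map 𝒜×𝒜 → 𝒞.

The character C ≅ μ_p extends to 𝒞, because the Cartier dual of 𝒞 is finite over R. So κ extends to a homomorphism 𝒜 → 𝒜^∨.

Pushing out the 𝒜-torsor T/ℱ along characters gives a homomorphism j: 𝒜^∨ → J[p]. On K̄-points it is, up to sign, pullback of characters along ρ. Using the dual of j and the principal polarization, form the composite

J[p] ≅ J[p]^∨ → 𝒜 → 𝒜^∨ → J[p].

Up to sign, it induces Σ u_{α_i,β_i} on W.

**Step 2.** *If α and β are linearly independent and ⟨α,β⟩ = 0, then u_{α,β} ∈ E.*

Choose minimal generators x₁, …, x_d of P with κ(x₁,x₂) = 1 and κ(x_i,x_j) = 0 for i ≤ 2 < j. Here 2 ≤ d ≤ g.

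Any independent, pairwise orthogonal α₁, …, α_d ∈ W are the coordinates mod p of a surjection from π onto the free profinite group of rank d. Indeed, π is the completion of a surface group with standard generators a_i, b_i. Killing all generators except a₁, …, a_d realizes one such tuple. The mapping class group surjects onto Sp_{2g}(F_p), which is transitive on such tuples by Witt's theorem.

Sending the free generators to the x_i gives a surjection ρ: π → P with

ρ\*κ = α₁∧α₂ + Σ_{3≤i<j} κ(x_i,x_j) α_i∧α_j.

If d = 2, take (α₁,α₂) = (α,β) and apply Step 1. If d ≥ 3, choose a tuple with α₃ = α and α₂ = β. Apply Step 1 to this tuple and to (α₁+α₃, α₂, …, α_d), and subtract.

**Step 3.** *E = End(W).*

Let v ∈ W be nonzero. Since g ≥ 2, there are e, f orthogonal to v with ⟨e,f⟩ = 1. A direct computation gives

u_{e,v}u_{f,v}(x) = ⟨x,v⟩v.

So this operator lies in E. Composing two such operators shows that x ↦ ⟨x,v⟩w lies in E whenever ⟨v,w⟩ ≠ 0. For fixed v these w span W, so E = End(W).

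**Step 4.** By Step 3 and uniqueness of extensions, the ring M_{2g}(F_p) acts unitally on J[p] over some R′. Hence M_{2g}(k) acts unitally on Lie(J_k[p]) = Lie(J_k), which has dimension g. But every finite-dimensional module over M_{2g}(k) has dimension divisible by 2g. This contradiction proves (1).

For (2), sufficiency was proved in §3. If the Sylow p-subgroups are not normal, apply Corollary 3.3. If they are not abelian, G contains a nonabelian p-subgroup with two generators. Apply (1) and Lemma 3.1(b). ∎

This also completes Theorem B when char K = 0.

## 5. Equal characteristic

Assume char K = p. We enlarge K whenever necessary to define the objects under discussion. A group scheme is *trigonalizable* if it has a normal unipotent subgroup with diagonalizable quotient. For groups of p-power order, this is the same as being admissible.

### 5.1. Removing poles and lifting torsors

The next lemma removes poles using a cover on which a local parameter is close to a p-power. Bassan [Ba] uses this device over a field. Here the cover must also have good reduction.

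**Lemma 5.1.** *Let X be a curve over R, and Y a G-torsor over a dense open set V ⊂ X_K̄. Suppose Y/G⁰ extends to an étale cover of X_K̄. After enlarging R, there is a finite morphism of curves f: X′ → X, étale above the generic point of X_k, such that f\*Y extends to a G-torsor over X′_K̄.*

*Proof.* Embed G in GL_n and put Σ = GL_n/G, an affine variety. Shrinking V, assume that V ≠ X_K̄ and that Y is the pullback of GL_n → Σ along a map h: V → Σ. Shrinking is harmless, since isomorphisms of finite torsors extend over normal schemes.

Fix a local parameter s at a point x ∉ V. The cover Y/G⁰ splits over K̄((s)). So Y has a point over K̄((s^{1/q})) for some power q > 1 of p, which we choose independently of x. After the substitution s = z^q, the point h therefore belongs to

Ω = GL_n(K̄((z))) · Σ(K̄[[z]]).

This set is z-adically open in Σ(K̄((z))). Hence there is m₀ > q such that h belongs to Ω after every substitution satisfying

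s ≡ z^q mod z^{m₀}. (∗)

Suppose a cover satisfies (∗) at a point above x, for some formal parameter z. By density of the function field in its completion, there is a rational map γ to GL_n such that γ⁻¹h is regular at that point. The pulled-back torsor then extends there. So it suffices to construct a cover satisfying (∗) at all points above the complement of V.

Let L₀ be the line bundle on X with a section a₀ whose divisor is the closure of that complement. Choose m large, at least as large as every m₀, and put L = L₀^m and a = a₀^{m(q−1)}. The bundle L^q has a canonical relative connection d, because its transition functions are q-th powers. As L₀ is ample, we can choose b ∈ H⁰(X,L^q) with db nonzero at each zero of a₀ on X_k. Define X′ in the total space of L by

y^q + ay = b.

This cover is finite and flat, and étale where a ≠ 0. Where a₀ = 0, we have a = 0, da = 0 and db ≠ 0. Thus X′ is smooth over R. Its geometric fibres are connected, since there is only one point above each zero of a₀.

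Trivialize L near x. Then s′ = b − b(x) is a parameter at x, and z′ = y − b(x)^{1/q} is a parameter at the point above x. We have s′ = z′^q + ay ≡ z′^q mod z′^m. Write s = Σ_{i≥1} c_i s′^i. The formal parameter z = Σ_{i≥1} c_i^{1/q} z′^i satisfies (∗). ∎

**Lemma 5.2.** *Let A ⊂ G be either a commutative unipotent normal subgroup or a central μ_p. Let X be a curve and Y₁ a G/A-torsor over X_K̄. There is a cover f as in Lemma 5.1 such that f\*Y₁ lifts to a G-torsor. Consequently, if G/A is obstructed, so is G.*

*Proof.* Factoring through G/A⁰, we may assume that A is étale or infinitesimal. The obstruction to lifting lies in H² with coefficients in the twist A′ of A by Y₁ [Gi, IV].

If A is étale, it is a p-group. Then H²(X_K̄,A′) = 0, since a proper curve over an algebraically closed field of characteristic p has p-cohomological dimension at most 1.

If A is infinitesimal, put F = K̄(X). Either A′_F is a successive extension of copies of α_p, or it is μ_p. We have H²(F,α_p) = 0, and H²(F,μ_p) = 0 by Tsen's theorem. Thus Y₁ lifts to a G-torsor Y over a dense open set. Since Y/G⁰ is a quotient of Y₁, Lemma 5.1 applies. The resulting torsor lifts f\*Y₁ generically, and hence everywhere by normality.

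The last assertion follows from Lemma 3.1(d), since quotients of a torsor that extends also extend. ∎

### 5.2. Two kinds of obstructed groups

**Proposition 5.3.** *The Frobenius kernel G of SL₂ is obstructed.*

*Proof.* Put

$$\gamma(t)=\begin{pmatrix}1+t^2/\varpi&t/\varpi\\ t&1\end{pmatrix}.$$

The image of γ(t) under Frobenius has entries in K[u], where u = tᵖ. Pulling back the Frobenius of SL₂ gives a G-torsor Y over Spec K[u], with the section γ over Spec K[t].

Suppose Y extends to a 𝒢-torsor over Spec R′[u]. By normality, γ extends over Spec R′[t]. The points t = 0 and t = ε with values in R′[ε]/(ε²) both lie above u = 0. Hence

$$1+\varepsilon\begin{pmatrix}0&1/\varpi\\1&0\end{pmatrix}\in\mathcal G\big(R'[\varepsilon]/(\varepsilon^2)\big).$$

Since 𝒢 stabilizes a lattice in K′², so does the coefficient of ε. This is impossible, as its square is 1/ϖ.

Apply Lemma 5.1 with X = P¹. By Lemma 3.1(d), applied over A¹, the resulting torsor on X′_K̄ does not potentially extend. ∎

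For the second kind we use the Godeaux–Serre construction [Se], in the form for finite flat group schemes due to Raynaud [R2].

**Lemma 5.4.** *Let ℬ₀ be a model of a finite K-group scheme B. There are a curve X and a ℬ₀-torsor T over X with the following property. If T_K extends over R′ to a torsor under a model ℬ, then the identity of B extends to (ℬ₀)_{R′} → ℬ.*

*Proof.* Embed ℬ₀ in PGL_n with n ≥ 2. Let it act on the projective space P^r of n×(n+1) matrices. The action is free on the rank n locus, whose complement has codimension 2 in each fibre. The quotient P^r/ℬ₀ is projective, and the image of that locus is smooth over R.

Choose r−1 general hyperplanes on the special fibre and lift them to R. By Bertini, they cut out a smooth projective relative curve X inside this image. Its preimage T is a ℬ₀-torsor. The scheme T_k is a one-dimensional complete intersection in P^r_k, so H⁰(T_k,O) = k. In particular, X has geometrically connected fibres.

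Replace R by R′, and let T′ be a ℬ-torsor with generic fibre T_K. By Lemma 3.1(b), T×_X T′ reduces to the closure ℬ′ of the diagonal in ℬ₀×ℬ. So T_k reduces to the image H of ℬ′_k → (ℬ₀)_k. This gives a faithfully flat map from T_k to the finite coset scheme of H in (ℬ₀)_k. As H⁰(T_k,O) = k, we get H = (ℬ₀)_k.

By equality of ranks and Nakayama's lemma, ℬ′ → ℬ₀ is an isomorphism. Compose its inverse with ℬ′ → ℬ. ∎

**Proposition 5.5.** *Let G have p-power order and a central subgroup M ≅ μ_p such that B = G/M is trigonalizable. Suppose that G is not diagonalizable and has no nontrivial commutative unipotent normal subgroup. Then G is obstructed.*

*Proof.* **A pairing.** The largest unipotent subgroup B_u of B is nontrivial. Otherwise G would be a connected extension of diagonalizable groups, hence diagonalizable.

Embed B in the upper triangular matrices, and intersect it with the usual normal filtration of the unitriangular group with factors G_a. The last nontrivial term is a normal subgroup of B that embeds in G_a, with B acting through a character. If this subgroup is not étale, it contains a B-stable α_p. If it is étale, both B⁰ and the p-group B(K̄) centralize it. In either case B has a normal subgroup Z ⊂ B_u of order p.

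Every central extension of a group scheme of prime order by G_m is commutative [Mu, §23, Lemma 1]. So the preimage of Z in G is commutative. It therefore equals M×s(Z) for a homomorphic section s. Define a morphism e: B×Z → M ⊂ G_m by

b s(z) b⁻¹ = e(b,z) s(bzb⁻¹).

We have e(b,1) = 1. Also e ≠ 1, because s(Z) is not normal in G.

**Integrality.** Let 𝒢 be a model of G over some R′. Let ℳ be the closure of M, put ℬ = 𝒢/ℳ, and let 𝒵 be the closure of Z in ℬ. We claim that

e ∈ O(ℬ×𝒵). (∗∗)

The character M ⊂ G_m extends to ℳ. Pushing out 𝒢 along it gives a central extension of ℬ by G_m, whose restriction to 𝒵 is commutative by flatness. A commutative extension of 𝒵 by G_m splits fppf locally, and its splittings form a torsor under the finite group scheme 𝒵^∨. Hence the generic splitting s extends over R′. The formula defining e now makes sense on ℬ×𝒵, which proves (∗∗).

**A torsor violating integrality.** By Lemma 2.1 with S empty, B has a model ℬ₁ mapping to the diagonalizable model of B/B_u. Let I be the augmentation ideal of the closure of Z in ℬ₁, and put Z_n = Spec(R + ϖⁿI). This is a finite flat R-scheme with generic fibre Z. Since e−1 is a nonzero element of O(B)⊗I_K, we can fix n such that

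e ∉ O(ℬ₁×Z_n).

By faithful flatness, this remains true over every R′.

Lemma 2.1 with S = ℬ₁ ∐ Z_n gives a model ℬ₀ of B receiving maps from ℬ₁ and Z_n. Take X and T from Lemma 5.4. By Lemma 5.2, there is a cover f: X′ → X on which f\*T_K̄ lifts to a G-torsor Y.

Suppose Y extends over R′ under a model 𝒢. Then f\*T_K extends under ℬ = 𝒢/ℳ, and so does T_K by Lemma 3.1(d). Lemma 5.4 gives a map ℬ₀ → ℬ over R′. We obtain a map ℬ₁×Z_n → ℬ×𝒵 over R′ that is the identity on generic fibres. By (∗∗), e is integral on ℬ₁×Z_n, a contradiction. ∎

### 5.3. A lemma on Lie algebras

We use the following published results on finite-dimensional Lie algebras over an algebraically closed field of characteristic p.

- **Engel–Jacobson** [SF, Ch. 1]. A set of nilpotent operators closed under brackets generates a nilpotent associative algebra.
- **Block** [Bl]. A nonabelian minimal ideal of a Lie algebra is isomorphic to the tensor product of a simple Lie algebra with a truncated polynomial algebra.
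- **Absolute toral rank one** (Wilson [W], Premet [P], Skryabin [Sk]; see [PS]). The absolute toral rank is the largest dimension of a torus in a p-envelope modulo its centre. The simple Lie algebras of absolute toral rank 1 are sl₂, W(1;1) and H(2;1)^{(2)} if p > 3, and sl₂ and psl₃ if p = 3. There are none if p = 2.

Each algebra in the last list contains sl₂. For W(1;1) use ∂, x∂, x²∂, and for H(2;1)^{(2)} use the quadratic Hamiltonians.

**Lemma 5.6.** *Let G ≠ 1 be a finite group scheme of height one with no nontrivial commutative normal subgroup. If all its proper subgroups are trigonalizable, then G is the Frobenius kernel of SL₂.*

*Proof.* Put 𝔤 = Lie G. It has no nonzero abelian ideal, since the p-closure of such an ideal would give a commutative normal subgroup. In every proper restricted subalgebra 𝔞, the p-nilpotent elements form an ideal 𝔞_u containing [𝔞,𝔞].

Let 𝔱 be a maximal torus, with root decomposition 𝔤 = 𝔥 ⊕ ⨁_{α≠0} 𝔤_α. The centralizer 𝔥 is nilpotent [SF, Ch. 2], so 𝔥 ≠ 𝔤.

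Suppose dim 𝔱 ≥ 2. For each root α, the centralizer of ker α is a proper restricted subalgebra containing 𝔥, 𝔤_α and 𝔤_{−α}. Hence 𝔤_α = [𝔱,𝔤_α] consists of p-nilpotent elements, and [𝔤_α,𝔤_{−α}] ⊂ 𝔥_u. The set 𝔥_u ∪ ⋃ 𝔤_α is therefore closed under brackets and consists of ad-nilpotent elements. Its span is a nonzero ideal, which is nilpotent by Engel–Jacobson. The centre of this ideal is a nonzero abelian ideal of 𝔤, a contradiction.

Thus all tori in 𝔤 have dimension at most 1. By Block's theorem, 𝔤 contains a simple subalgebra. Its absolute toral rank is 1, because it is not nilpotent and tori lift along surjections of restricted Lie algebras. Hence p > 2 and 𝔤 contains a subalgebra 𝔰 ≅ sl₂.

The p-closure of 𝔰 is not solvable, so it equals 𝔤. For x ∈ 𝔰, the difference between its p-th powers in 𝔤 and in sl₂ centralizes 𝔰. It therefore centralizes 𝔤 and is zero. So 𝔤 = sl₂ as a restricted Lie algebra. ∎

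### 5.4. End of the proof of Theorem B

Suppose G is neither admissible nor obstructed, and has minimal order with this property. Its proper subgroups are not obstructed, so they are admissible.

Write G = G⁰⋊Γ with Γ = G(K̄). By Corollary 3.3, Γ has a normal Sylow p-subgroup P. If P ≠ Γ, the proper subgroup N = G⁰⋊P is trigonalizable. Its largest unipotent subgroup is normalized by N and by Γ, hence by G. This would make G admissible. So Γ = P, and G has p-power order.

The group G has no nontrivial commutative unipotent normal subgroup A. Otherwise G/A would be nonadmissible, hence obstructed by minimality, and Lemma 5.2 would make G obstructed.

Suppose G has a nontrivial commutative normal subgroup. Its diagonalizable part D is then nontrivial and normal in G. The connected group G⁰ acts trivially on D. The character group of D is a nonzero p-group, so it has a quotient Z/p on which P acts trivially. Thus G contains a central M ≅ μ_p. By Lemma 5.2, G/M is not obstructed, so it is trigonalizable by minimality. Proposition 5.5 now shows that G is obstructed, a contradiction.

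Hence G has no nontrivial commutative normal subgroup. Its Frobenius kernel G₁ is nontrivial, since otherwise G would be a constant p-group and so admissible. The derived subgroups of G₁ are normal in G, so G₁ is not solvable. As every proper subgroup of G is trigonalizable, G = G₁. By Lemma 5.6 and Proposition 5.3, G is obstructed. This contradiction proves (2) ⇒ (3). ∎
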